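\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{Problem}[theorem]{Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Ort}{\operatorname{O}}
\newcommand{\Fi}{\operatorname{Fi}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Pom}{\mathrm{P}\Omega}
\newcommand{\Om}{{}^{+}\Omega}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}

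\title{On Jordan factors of Matsuo algebras\\ in characteristic different from two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over every field of characteristic not $2$, we determine which connected $3$-transposition groups, finite or infinite, have a Matsuo algebra with a nonzero Jordan factor. If the characteristic is not $3$, we also identify the largest such factor. As an application, over every field of characteristic not $2$ we construct a connected $4$-generated primitive axial algebra of Jordan type $\frac12$ that is neither a Jordan algebra nor a factor of a Matsuo algebra. This disproves a conjecture of Gorshkov and Staroletov.
\end{abstract}

\section{Introduction}

Hall, Rehren, and Shpectorov~\cite{hrs} defined axial algebras of Jordan type by taking the Peirce decomposition of a Jordan algebra as an axiom. For the present state of the subject we refer to~\cite{survey,questions}.

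Throughout, $\F$ is a field of characteristic $p\neq2$, where $p=0$ is allowed. Let $A$ be a commutative $\F$-algebra and $\eta\in\F\setminus\{0,1\}$. Write $A_\lambda(a)=\{x\in A\mid ax=\lambda x\}$. A nonzero idempotent $a$ is a {\it primitive axis of Jordan type $\eta$} if $A=\F a\oplus A_0(a)\oplus A_\eta(a)$, the space $A_0(a)$ is a subalgebra, and the linear map fixing $\F a\oplus A_0(a)$ pointwise and negating $A_\eta(a)$ is an automorphism. An algebra generated by such axes is a {\it primitive axial algebra of Jordan type $\eta$}. Join two generating axes when each has a nonzero projection onto the other. The algebra is {\it connected} if the resulting graph is connected.

One source of examples is Jordan algebras, for which $\eta=\frac12$. Another is {\it $3$-transposition groups}, that is, pairs $(G,D)$ where $D$ is a normal generating set of involutions of $G$ and $|cd|\leq3$ for all $c,d\in D$. The {\it Matsuo algebra} $M_\eta(G,D)$ \cite{Matsuo,hrs} has basis $D$, and $c\cdot d$ equals $c$, $0$, or $\frac\eta2(c+d-c^d)$ according as $|cd|$ equals $1$, $2$, or $3$. For $\eta\ne\frac12$, the factors of Matsuo algebras exhaust the primitive axial algebras of Jordan type $\eta$~\cite{hrs,hss}. Gorshkov and Staroletov~\cite{GS} conjectured that for $\eta=\frac12$ the only further connected examples are Jordan algebras; see also~\cite{survey}.

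This paper concerns the intersection of the two classes. Call $(G,D)$ {\it connected} if $D$ is one conjugacy class. Then $M=M_{1/2}(G,D)$ has a largest proper ideal $M^\perp$, so $M$ has a nonzero Jordan factor exactly when $M/M^\perp$ is Jordan. The Matsuo algebras that are themselves Jordan were found by De Medts and Rehren~\cite{DR}, with a correction for $p=3$ by Yabe~\cite{Yabe}. Gorshkov, Mamontov, and Staroletov~\cite{GMS} listed the finite groups for which $M/M^\perp$ is Jordan when $p=0$, and found the dimensions of these factors. Their proof uses the spectra of diagrams and computer calculations. In \cite[Problem~5.1]{GMS} they asked for the smallest ideal with a Jordan factor and for the isomorphism types of the factors.

We remove the restrictions on the characteristic and on the order of the group, and we solve this problem. The case $\eta\neq\frac12$ is elementary (Lemma~\ref{l:eta}), so the main theorem is stated for $\eta=\frac12$.

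We need some notation. Let $\E=\F[\omega]$ be the algebra $\F[x]/(x^2+x+1)$, and let $\HH$ be the quaternion algebra $(-1,-1)_\F$, both with their standard involutions. We write $H_\Omega(C)$ for the Jordan algebra of Hermitian $\Omega\times\Omega$ matrices over $C$ with finitely many nonzero entries, and $H(V)$ for the Jordan algebra of self-adjoint operators on a space $V$ with a nondegenerate form. If $X$ is a root lattice, then $V(X)$ is the quotient of $X\otimes\F$ by the radical of its form. The group $\Sym(\Omega)$ is the finitary symmetric group, and $\Wr(k,\Omega)$ is generated by the conjugates of a transposition in the wreath product of a cyclic group of order $k$ with $\Sym(\Omega)$. We replace $\Omega$ by $n$ when $|\Omega|=n$ is finite.

A subset of $D$ closed under conjugation by its own elements is a {\it subspace}. It is a {\it $D_4$-subspace} if it is isomorphic to the set of twelve reflections of the Weyl group $W(D_4)$. Such a subspace is the union of three {\it frames}, each consisting of four commuting involutions. Consider the following condition.
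\begin{itemize}
\item[$(\ast)$] {\it If $S$ is a $D_4$-subspace and $y\in D\setminus S$ centralizes a frame of $S$, then $y$ centralizes $S$.}
\end{itemize}

\begin{theorem}\label{t:main}
Let $\F$ be a field of characteristic $p\ne2$ and let $(G,D)$ be a connected $3$-transposition group, finite or infinite. Put $M=M_{1/2}(G,D)$ and $J=M/M^\perp$.
\begin{enumerate}
\item[$(i)$] Suppose that $p\neq3$. Then $J$ is a Jordan algebra if and only if $G$ has the central type of a group listed for $p$ in Table~{\em\ref{tab:main}}, and then $J$ is as in the table. For the type $\Sym(\Omega)$, the algebra $M$ is itself Jordan. For every other listed type, $J$ is the only nonzero Jordan factor of $M$.
\item[$(ii)$] Suppose that $p=3$. Then $J$ is a Jordan algebra if and only if $(\ast)$ holds. For finite $G$, this is the case if and only if there is a normal $3$-subgroup $N$ such that $G/N$ has the central type of a group listed for $p$ in Table~{\em\ref{tab:main}}, and then $J$ is the algebra given there for $G/N$.
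\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{Simple Jordan factors}\label{tab:main}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|l|}
\hline
Group & $p$ & $J$ & $\dim J$ (finite case)\\ \hline
$\Sym(\Omega)$, $|\Omega|\geq2$ & any & $H(V(A_{n-1}))$; $M$ for infinite $\Omega$ & $\binom n2$ if $p\nmid n$; $\binom{n-1}2$ if $p\mid n$\\
$\Wr(2,\Omega)$, $|\Omega|\geq4$ & any & $H_\Omega(\F)$ & $\binom{n+1}2$\\
$\Sp_6(2)$ & any & $H_7(\F)$ & $28$\\
$\Ort_8^+(2)$ & any & $H_8(\F)$ & $36$\\
$4^{\bullet1}\SU_3(2)'$ & any & $H_4(\HH)$ & $28$\\
$\SU_5(2)$ & any & $H_5(\HH)$ & $45$\\ \hline
$\Wr(3,\Omega)$, $|\Omega|\geq3$ & $\neq3$ & $H_\Omega(\E)$ & $n^2$\\
$\Ort_6^-(2)$ & $\neq3$ & $H(V(E_6))$ & $21$\\
$\SU_4(2)$ & $\neq3$ & $H_5(\E)$ & $25$\\
$\Om_6^-(3)$ & $\neq3$ & $H_6(\E)$ & $36$\\ \hline
$\Om_n^\pm(3)$, $n\geq5$ & $3$ & $H(V\otimes\F)$, $V$ the natural module & $\binom{n+1}2$\\ \hline
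\end{tabular}
\end{table}

It was shown in~\cite{GMS} that an Albert algebra of characteristic $0$ is not a factor of a Matsuo algebra. Theorem~\ref{t:main} decides the same question for every finite-dimensional simple Jordan algebra over an algebraically closed field.

\begin{cor}\label{c:simple}
Let $\F$ be algebraically closed. The finite-dimensional simple Jordan algebras that are factors of Matsuo algebras are precisely $H_n(\F)$ with $(n,p)\neq(2,3)$, $H_n(\E)$ with $n\geq3$ and $p\neq3$, $H_4(\HH)$, and $H_5(\HH)$. In particular, no Albert algebra over a field of characteristic not $2$ is a factor of a Matsuo algebra.
\end{cor}

To treat the wreath products we introduce an extension $\Hh_\Omega(C)$ of $H_\Omega(C)$. It is a Matsuo algebra for $C=\F$, and for $C=\E$ if $p\neq3$. Other choices of $C$ refute the conjecture above. Let $\F[\varepsilon]$ be the algebra of dual numbers, with $\varepsilon^2=0$ and $\bar\varepsilon=-\varepsilon$.

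\begin{theorem}\label{t:counter}
Over every field $\F$ of characteristic not $2$, the algebras $\Hh_4(\F[\varepsilon])$ and $\Hh_n(\HH)$, $n\geq6$, are connected primitive axial algebras of Jordan type $\frac12$ that are neither Jordan algebras nor factors of Matsuo algebras. The algebra $\Hh_4(\F[\varepsilon])$ has dimension $18$ and is generated by four primitive axes.
\end{theorem}

The construction commutes with field extensions, so these remain counterexamples over the algebraic closure. Four generators is the minimum, since $3$-generated algebras of Jordan type $\frac12$ are Jordan~\cite{GS}. The construction is modelled on the Matsuo algebra of $\Wr(3,n)$. Additional axes in that algebra were discovered for $n=4$ by Gorshkov, Shpectorov, and Staroletov~\cite{GSS}, and the identity component of its automorphism group was determined by Desmet~\cite{Desmet}.

Like the proof in~\cite{GMS}, ours rests on the Cuypers--Hall classification, but it uses neither spectra nor a computer. Section~\ref{sec:groups} recalls the classification and applies it to condition $(\ast)$. Section~\ref{sec:algebras} gives the obstructions to Jordan factors. The factors are constructed in Sections~\ref{sec:wreath} and~\ref{sec:refl}. Theorem~\ref{t:main} and Corollary~\ref{c:simple} are proved in Section~\ref{sec:proof}, and Theorem~\ref{t:counter} in Section~\ref{sec:counter}.

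\section{Preliminaries: 3-transposition groups}\label{sec:groups}

The facts recalled here can be found in~\cite{F,CH,HSh}. Elements of $D$ are called {\it points}. Points $c,d$ are {\it collinear}, or {\it neighbours}, if $|cd|=3$, and then $\{c,d,c^d\}$ is a {\it line}. This geometry is the {\it Fischer space} of $(G,D)$. Its connected components are the conjugacy classes in $D$. Two groups have the same {\it central type}, or simply {\it type}, if their Fischer spaces are isomorphic. If $D$ is connected and $|D|>1$, then $G/Z(G)$ has trivial centre and the same type as $G$.

Two intersecting lines generate either the Fischer space of $\Sym(4)$ or the affine plane of order $3$. Every $3$-transposition group is locally finite. Hence every finite subset of a connected space lies in a finite connected subspace.

Let $G$ be finite and connected, and let $N$ be a normal $r$-subgroup disjoint from $D$, where $r\in\{2,3\}$. We call the sets $D\cap dN$ {\it fibres}, and denote $N$ by $r^{\bullet h}$ if they have size $r^h$; the symbol $4^{\bullet h}$ indicates fibres of size $4^h$. Points of different fibres are collinear exactly when their images in $G/N$ are. Distinct points of one fibre commute if $r=2$ and are collinear if $r=3$ \cite[Lemma~4.2]{HSh}.

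\begin{theorem}[{Cuypers--Hall \cite{CH}; see \cite[Theorem~5.3]{HSh}}]\label{t:CH}
A finite connected $3$-transposition group with $|D|>1$ has one of the following types, where $h\geq0$ in {\bf PR2(a)} and {\bf PR3--PR6}, and $h\geq1$ elsewhere.

\smallskip\noindent
\begin{tabular}{ll}
{\bf PR1} & $3^{\bullet h}{:}\Sym(2)$;\\
{\bf PR2(a,b)} & $2^{\bullet h}{:}\Sym(m)$, \ $3^{\bullet h}{:}\Sym(m)$, \ $m\geq4$;\\
{\bf PR2(c,d)} & $3^{\bullet h}{:}2^{\bullet1}{:}\Sym(m)$, \ $4^{\bullet h}{:}3^{\bullet1}{:}\Sym(m)$, \ $m\geq4$;\\
{\bf PR3} & $2^{\bullet h}{:}\Ort^\epsilon_{2m}(2)$, \ $m\geq3$, $(m,\epsilon)\neq(3,+)$;\\
{\bf PR4} & $2^{\bullet h}{:}\Sp_{2m}(2)$, \ $m\geq3$;\\
{\bf PR5} & $3^{\bullet h}\,\Om^\epsilon_m(3)$, \ $m\geq5$;\\
{\bf PR6} & $4^{\bullet h}\SU_m(2)'$, \ $m\geq3$;\\
{\bf PR7} & $\Fi_{22}$, \ $\Fi_{23}$, \ $\Fi_{24}$, \ $\Pom_8^+(2){:}\Sym(3)$, \ $\Pom_8^+(3){:}\Sym(3)$;\\
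{\bf PR8} & $4^{\bullet h}{:}(3\cdot\Om_6^-(3))$;\\
{\bf PR9, PR10} & $3^{\bullet h}{:}(2\times\Sp_6(2))$, \ $3^{\bullet h}{:}(2\cdot\Ort_8^+(2))$;\\
{\bf PR11, PR12} & $3^{\bullet 2h}{:}(2\times\SU_5(2))$, \ $3^{\bullet2h}{:}4^{\bullet1}{:}\SU_3(2)'$.
\end{tabular}
\end{theorem}

The groups in {\bf PR2} come from wreath products; in particular, $2^{\bullet1}{:}\Sym(m)$ and $3^{\bullet1}{:}\Sym(m)$ are $\Wr(2,m)$ and $\Wr(3,m)$. The points of $\Sp_{2m}(2)$, $\Ort_{2m}^\epsilon(2)$, $\SU_m(2)'$, and $\Om_m^\epsilon(3)$ are the $1$-spaces of the natural module spanned by nonzero, nonsingular, isotropic, and norm one vectors, respectively. Two distinct points commute exactly when they are perpendicular. The groups in each of the following sets have the same type:
\begin{gather*}
\{3^{\bullet2}{:}\Sym(2),\ \SU_3(2)',\ \Wr(3,3)\},\qquad \{\SU_4(2),\ \Om_5^-(3)\},\\
\{\Ort_6^-(2),\ \Om_5^+(3),\ W(E_6)\},\qquad \{\Sp_6(2),\ W(E_7)\},\qquad \{\Ort_8^+(2),\ W(E_8)\}.
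\end{gather*}
One symbol in Theorem~\ref{t:CH} may cover several types, so we record the following.

\begin{lem}\label{l:unique}
The symbol $4^{\bullet1}\SU_3(2)'$ denotes a single type.
\end{lem}
\begin{proof}
There are $36$ points, in nine fibres over an affine plane. Three points over a triangle generate an affine plane that meets each fibre once. With one more point, they generate a subspace $S$ containing both an affine plane and two points with the same neighbours. By \cite[Proposition~4.2]{HSo}, exactly six connected types need four generators: $\Sym(5)$, $W(D_4)$, $\Wr(3,4)$, two types in which all points are collinear, and the type $2^{1+6}{:}\SU_3(2)'$ with $36$ points. Only the last has both properties of $S$. So $S$ has this type and $S=D$.
\end{proof}

The reflections of $W(D_4)$ can be represented by the vectors $2e_i$ and $(1,\pm1,\pm1,\pm1)$. This model shows that points of different frames $F_1,F_2,F_3$ are collinear, that each point of $F_1$ interchanges $F_2$ and $F_3$, and that $\langle F_1\rangle$ is transitive on $F_2\cup F_3$.

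A {\it claw} consists of three distinct commuting points and a common neighbour. For finite $D$, let $\tau(D)$ be the largest number of points of a subspace $S$ that have the same nonempty set of neighbours in $S$, as $S$ runs over all subspaces.

\begin{lem}\label{l:claw}
Every claw generates a $D_4$-subspace. If $\tau(D)\geq3$, then $D$ contains a claw. If $\tau(D)\geq5$, then $(\ast)$ fails.
\end{lem}
\begin{proof}
A claw satisfies the Coxeter relations of $W(D_4)$, so the subspace it generates is an image of the set of reflections. Any two distinct reflections are simultaneously conjugate to two simple reflections. Hence their images are distinct and the order of their product is preserved.

Points with the same neighbours commute, which gives the second assertion. Given five such points, three of them and a neighbour $x$ generate a $D_4$-subspace in which the three lie in a frame $F_1$. One of the five, say $y$, is not in $F_1$. It centralizes $F_1$, so it lies outside the $D_4$-subspace, but it is collinear with $x$.
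\end{proof}

\begin{prop}\label{p:star}
A finite connected $3$-transposition group satisfying $(\ast)$ has one of the following types:
\begin{enumerate}
\item[$(a)$] $\Sym(m)$, {\bf PR1}, or {\bf PR2(b)};
\item[$(b)$] $3^{\bullet h}X$ with $h\geq0$, where $X$ has type $\Wr(2,m)$ $(m\geq4)$, $\Om_m^\epsilon(3)$ $(m\geq5)$, $\Sp_6(2)$, $\Ort_8^+(2)$, $4^{\bullet1}\SU_3(2)'$, or $\SU_5(2)$.
\end{enumerate}
In case $(b)$ there is a $D_4$-subspace.
\end{prop}
\begin{proof}
We may assume that $|D|>1$. By Lemma~\ref{l:claw}, $\tau(D)\leq4$. Taking preimages of subspaces gives $\tau(2^{\bullet h}X)\geq2^h\tau(X)$. Since $\tau(\Sym(4))=2$, we get $h\leq1$ in {\bf PR2(a)}. For the same reason {\bf PR2(d)} and {\bf PR8} are impossible, as their quotients by $4^{\bullet h}$ have subspaces of type $\Sym(4)$.

Let $X$ be $\Sp_{2m}(2)$, $\Ort^\epsilon_{2m}(2)$, or $\SU_m(2)'$. Two collinear points $\langle u\rangle,\langle v\rangle$ span a nondegenerate plane $U$, which has minus type in the orthogonal case. Let $W$ be a maximal totally isotropic subspace of $U^\perp$ (totally singular in the orthogonal case). The points in $U+W$ form a subspace, in which all $\langle u+w\rangle$ with $w\in W$ have the same neighbours. Thus $\tau(X)\geq|W|$, where
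$$|W|=2^{m-1}\text{ for }\Sp_{2m}(2)\text{ and }\Ort^-_{2m}(2),\quad |W|=2^{m-2}\text{ for }\Ort^+_{2m}(2),\quad |W|=4^{\lfloor m/2\rfloor-1}\text{ for }\SU_m(2)'.$$
So only $\Ort_6^-(2)$, $\Ort_8^+(2)$, $\Sp_6(2)$, $\SU_3(2)'$, $4^{\bullet1}\SU_3(2)'$, $\SU_4(2)$, and $\SU_5(2)$ remain from {\bf PR3}, {\bf PR4}, and {\bf PR6}. The three Fischer groups have subspaces of type $\SU_6(2)$ and are also excluded.

In the other two groups of {\bf PR7}, the set $D$ splits into three parts lying over the transpositions of $\Sym(3)$, and points of different parts are collinear. Each part has type $W(E_8)$ or $\Om_8^+(3)$, respectively. In such a part, every commuting set of at most four points can be enlarged. Indeed, the roots of $E_8$ orthogonal to one, two, or three orthogonal roots form a system $E_7$, $D_6$, or $A_1+D_4$; and a nondegenerate quadratic form over $\F_3$ of dimension at least two represents $1$. Take three commuting points in one part and a point $x$ in another. In the $D_4$-subspace they generate, the frame through the three points lies in the first part. A fifth point of that part centralizes the frame but not $x$, contrary to $(\ast)$.

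All remaining types are in $(a)$ or $(b)$. Each $X$ in $(b)$ contains a claw. For $\Om_m^\epsilon(3)$, take $v_1,v_2,v_3,v_1+v_2+v_3+v_4$ with $v_1,\dots,v_4$ orthonormal. In the other cases $\tau(X)\geq4$ by the bounds above. A claw of $X$ lifts to a claw of $3^{\bullet h}X$.
\end{proof}

\section{Preliminaries: Jordan and Matsuo algebras}\label{sec:algebras}

For a commutative algebra $A$, let $I(A)$ be the ideal generated by all elements $(x^2y)x-x^2(yx)$. It is the smallest ideal with a Jordan factor. It is invariant under automorphisms, and $I(B)\subseteq I(A)$ for every subalgebra $B$.

If $e$ is an idempotent of a Jordan algebra $A$, then $A=A_1(e)\oplus A_{1/2}(e)\oplus A_0(e)$, the space $A_0(e)$ is a subalgebra, and $A_1(e)A_0(e)=0$ \cite[Chapter~III]{Jac}. It follows that
\begin{equation}\label{e:three}
A_{1/2}(a)\cap A_{1/2}(b)\cap A_{1/2}(c)=0\quad\text{for pairwise orthogonal idempotents }a,b,c,
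\end{equation}
because the intersection lies in $A_1(a+b)$, while $c\in A_0(a+b)$.

A Matsuo algebra is the direct sum of the Matsuo algebras of the connected components. For the rest of this section, $(G,D)$ is connected and $M=M_{1/2}(G,D)$. Let $(c,d)$ equal $1$, $0$, or $\frac14$ according as $|cd|$ equals $1$, $2$, or $3$. This defines a symmetric bilinear form with $(x\cdot y,z)=(x,y\cdot z)$ \cite{hrs}, so its radical $M^\perp$ is an ideal. For $a\in D$ and $x\in M$, the definitions give
\begin{equation}\label{e:ad}
a\cdot x=(a,x)a+\tfrac14(x-x^a),\qquad 2a\cdot(a\cdot x)-a\cdot x=(a,x)a.
\end{equation}
Hence an ideal not contained in $M^\perp$ contains a point, then its neighbours, and so equals $M$ (compare~\cite{kms}). Thus $J=M/M^\perp$ is the only simple factor of $M$.

\begin{lem}\label{l:local}
The algebra $J$ is Jordan if and only if the corresponding algebra is Jordan for every finite connected subspace of $D$.
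\end{lem}
\begin{proof}
The condition says that $((x^2y)x-x^2(yx),z)=0$ for all $x,y,z\in M$. Any three elements lie in the span of a finite connected subspace.
\end{proof}

\begin{lem}\label{l:D4}
Let $S$ be a $D_4$-subspace with frames $F_1,F_2,F_3$, and let $f_i\in M$ be the sum of the points of $F_i$. Then $f_1\equiv f_2\equiv f_3\pmod{I(M)}$. Consequently, if $J$ is Jordan, then
\begin{enumerate}
\item[$(i)$] condition $(\ast)$ holds;
\item[$(ii)$] for $p\neq3$, no point $y\notin S$ is collinear with all of $F_2$ and with exactly one point of $F_1$.
\end{enumerate}
\end{lem}
\begin{proof}
Each $a\in F_1$ interchanges $f_2$ and $f_3$, so $a\cdot(f_2-f_3)=\frac12(f_2-f_3)$ by \eqref{e:ad}. The points of $F_1$ are orthogonal idempotents, so \eqref{e:three} gives $f_2-f_3\in I(M)$. The other congruences follow by symmetry.

If $J$ is Jordan, then $I(M)\subseteq M^\perp$, and so $(y,f_2-f_1)=0$ for every point $y$. If $y\notin S$ centralizes $F_1$ but not $S$, then it is collinear with the whole $\langle F_1\rangle$-orbit $F_2\cup F_3$, and $(y,f_2-f_1)=1$. A point as in $(ii)$ gives $(y,f_2-f_1)=\frac34$.
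\end{proof}

\begin{lem}\label{l:27}
Suppose that $p\neq3$, that $G$ is finite with a normal $3$-subgroup $N$ of index $2$, and that $|D|\geq27$. Then $J$ is not Jordan.
\end{lem}
\begin{proof}
Any two points are collinear, and we may assume that $Z(G)=1$. Take $z\in Z(N)$ of order $3$. For $d\in D$, the element $zz^d$ is central in $G$. So $d$ inverts $z$, and $d\langle z\rangle$ is a line. The space of $G/\langle z\rangle$ has at least nine points, all collinear, so it contains an affine plane $\F_3^2$. For $x\in\F_3^2$, let $e_x$ be $\frac23$ times the sum of the three points over $x$. Then
$$e_x^2=e_x,\qquad e_x\cdot e_y=\tfrac12(e_x+e_y-e_{-x-y})\quad(x\neq y).$$
For a basis $x,y$ of $\F_3^2$, put $u=e_x-e_{-x}$ and $v=e_y+e_{-y}-e_0$. We find $e_0\cdot u=u$ and $e_0\cdot v=0$, so $u\cdot v\in I(M)$. But
$$u\cdot v=\tfrac12(e_{x+y}+e_{x-y}-e_{-x+y}-e_{-x-y}).$$
A point $d$ over $x+y$ has $(d,e_{x+y})=1$ and $(d,e_w)=\frac12$ for $w\neq x+y$. Thus $(d,u\cdot v)=\frac14$, and $I(M)\not\subseteq M^\perp$.
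\end{proof}

\section{Preliminaries: wreath products}\label{sec:wreath}

Let $T$ be a cyclic group of order $k\leq3$. The points of $\Wr(k,\Omega)$ are the symbols $t.(i,j)=t^{-1}.(j,i)$, where $t\in T$ and $i\neq j$. The $k$ points over a pair $\{i,j\}$ form a fibre. The lines are the triples $\{s.(i,j),\,t.(j,l),\,st.(i,l)\}$ with $i,j,l$ distinct and, if $k=3$, the fibres (see \cite[Section~4]{GMS}). Note that $\Wr(1,\Omega)=\Sym(\Omega)$.

\begin{lem}\label{l:limit}
Suppose that $D$ is infinite and that every finite subset lies in a subspace of type $\Wr(k,n)$ for some $k\leq3$ and some $n$. Then $D$ has type $\Wr(k,\Omega)$ for some $k\leq 3$ and some $\Omega$.
\end{lem}
\begin{proof}
One value of $k$ serves for all finite subsets, since otherwise the union of three finite subsets would contradict the hypothesis. So $D$ is the directed union of its subspaces $S$ of type $\Wr(k,n)$ with $n\geq5$. In such a subspace, two points lie in one fibre exactly when they have the same neighbours among the other points. The indices correspond to the maximal sets of at least four pairwise collinear fibres. Thus the fibres and the index set $\Omega_S$ are determined by the space $S$.

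Let $S\subseteq S'$ be two of these subspaces. The image of $S$ in $\Sym(\Omega_{S'})$ is a connected subspace, so it consists of the transpositions of a subset $\Sigma$. By the description of fibres, points of $S$ in one fibre of $S'$ lie in one fibre of $S$. Hence $|\Sigma|\geq5$. Any two transpositions of $\Sigma$ are then distinguished by a third one collinear with just one of them, so the converse also holds. As all fibres have size $k$, the space $S$ is the full preimage of the transpositions of $\Sigma$. We obtain compatible injections $\Omega_S\to\Omega_{S'}$; let $\Omega$ be their direct limit.

Fix indices $0,1\in\Omega$ and a point $b_i$ over $\{0,i\}$ for each $i\ne0$. If $k>1$, fix also a point $c\neq b_1$ over $\{0,1\}$ and a generator $g$ of $T$. For each $S$ with $0,1\in\Omega_S$ there is an isomorphism onto the space of $\Wr(k,\Omega_S)$ with $b_i\mapsto1.(0,i)$ and $c\mapsto g.(0,1)$. To obtain it, correct any index-preserving isomorphism by a relabelling $t.(i,j)\mapsto t_itt_j^{-1}.(i,j)$ and an automorphism of $T$. It is unique, because the chosen points in $S$ generate $S$. So these isomorphisms agree, and their union is the required one.
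\end{proof}

Let $C$ be one of $\F$, $\E$, $\HH$, $\F[\varepsilon]$. For $x,y\in C$, the element $\beta(x,y)=\frac12(x\bar y+y\bar x)=\frac12(\bar xy+\bar yx)$ lies in $\F$. For $|\Omega|\geq3$, put
$$\Hh_\Omega(C)=\bigoplus_{\{i,j\}\subseteq\Omega,\ i\neq j}\bigl(\F h_{ij}\oplus C[ij]\bigr),\qquad\text{where }h_{ji}=h_{ij}\text{ and }x[ji]=\bar x[ij].$$
We define a commutative product on this space. Summands with disjoint pairs of indices annihilate each other, and for distinct $i,j,l$,
\begin{align*}
h_{ij}\cdot h_{ij}&=h_{ij}, & h_{ij}\cdot x[ij]&=x[ij], & x[ij]\cdot y[ij]&=\beta(x,y)h_{ij},\\
h_{ij}\cdot h_{jl}&=\tfrac12(h_{ij}+h_{jl}-h_{il}), & h_{ij}\cdot x[jl]&=\tfrac12x[jl], & x[ij]\cdot y[jl]&=\tfrac12(xy)[il].
\end{align*}
For $u\in C$ with $u\bar u=1$, the element $a_{ij}(u)=\frac12(h_{ij}-u[ij])$ is an idempotent, and the rules give
\begin{equation}\label{e:line}
a_{ij}(u)\cdot a_{jl}(v)=\tfrac14\bigl(a_{ij}(u)+a_{jl}(v)-a_{il}(uv)\bigr).
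\end{equation}
The matrices $E_{ii}+E_{jj}$ and $xE_{ij}+\bar xE_{ji}$ obey the same rules as $h_{ij}$ and $x[ij]$. So there is a homomorphism $\pi\colon\Hh_\Omega(C)\to H_\Omega(C)$.

\begin{lem}\label{l:wreath}
\begin{enumerate}
\item[$(i)$] The Matsuo algebra of $\Wr(2,\Omega)$ with $\eta=\frac12$ is isomorphic to $\Hh_\Omega(\F)$. If $p\neq3$, that of $\Wr(3,\Omega)$ is isomorphic to $\Hh_\Omega(\E)$.
\item[$(ii)$] The map $\pi$ is surjective. Its kernel is spanned by the elements $h_{ij}+h_{lm}-h_{il}-h_{jm}$ with $i,j,l,m$ distinct, and it equals $I(\Hh_\Omega(C))$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ Identify $T$ with $\{\pm1\}$ or $\langle\omega\rangle$. The map $t.(i,j)\mapsto a_{ij}(t)$ sends a basis to a basis. It respects products between different fibres by \eqref{e:line}. Inside a fibre, $a_{ij}(1)\cdot a_{ij}(-1)=0$, and if $\{r,s,t\}=\langle\omega\rangle$, then
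$$a_{ij}(s)\cdot a_{ij}(t)=\tfrac18h_{ij}+\tfrac14r[ij]=\tfrac14\bigl(a_{ij}(s)+a_{ij}(t)-a_{ij}(r)\bigr).$$

$(ii)$ The given elements lie in $\ker\pi$. Fix $1,2,3\in\Omega$. Modulo these elements, every $h_{ij}$ is a combination of $h_{23}$ and the $h_{1l}$, whose images form a basis of the diagonal part of $H_\Omega(C)$. This proves surjectivity and describes the kernel. Since $H_\Omega(C)$ is Jordan, the kernel contains $I(\Hh_\Omega(C))$. Conversely, the twelve idempotents $a_{rs}(\pm1)$ with $r,s\in\{i,j,l,m\}$ span the Matsuo algebra of a $D_4$-space, with frame sums $h_{ij}+h_{lm}$, $h_{il}+h_{jm}$, and $h_{im}+h_{jl}$. Lemma~\ref{l:D4} gives the reverse inclusion.
\end{proof}

For the two Matsuo algebras with $p=0$, this spanning set of the radical appears in \cite[Lemma~4.3]{GMS}.

\section{Preliminaries: reflection groups}\label{sec:refl}

De Medts and Rehren~\cite{DR} obtained Jordan factors for Weyl groups by sending a reflection to the projection onto its root. We use the same map for Hermitian spaces.

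Let $C$ be $\F$, $\HH$, or, if $p\neq3$, $\E$. Let $V$ be a free right $C$-module of finite rank with a nondegenerate Hermitian form $\ip{\cdot}{\cdot}$, linear in the second argument. Then $H(V)$ is a simple Jordan algebra~\cite{Jac}. A {\it realization} of a connected group $(G,D)$ is a family of vectors $r_d$, $d\in D$, spanning $V$ over $C$, with the following properties. All $\ip{r_d}{r_d}$ equal the same $\nu\in\F\setminus\{0\}$. The vectors of distinct commuting points are orthogonal. For collinear $a,b$,
$$\ip{r_a}{r_b}\ip{r_b}{r_a}=\nu^2/4\quad\text{and}\quad\sigma_a(r_b)\in r_{b^a}C,$$
where $\sigma_d=1-2P_d$ and $P_d(x)=\nu^{-1}r_d\ip{r_d}{x}$. Call the realization {\it full} if, for all collinear $a,b$, the elements $\ip{r_a}{r_d}\ip{r_d}{r_b}$ with $d\in D$ span $C$ over $\F$. For $C=\F$ this is automatic: take $d=a$.

\begin{lem}\label{l:real}
For any realization, $d\mapsto P_d$ defines a nonzero homomorphism $M\to H(V)$, and so $J$ is Jordan. If the realization is full, then this homomorphism is onto and $J\simeq H(V)$.
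\end{lem}
\begin{proof}
The $P_d$ are self-adjoint idempotents, orthogonal for distinct commuting points. If $a,b$ are collinear, then $P_aP_bP_a=\frac14P_a$, and so
$$P_{b^a}=\sigma_aP_b\sigma_a=P_a+P_b-2(P_aP_b+P_bP_a).$$
This is the multiplication rule of $M$. Let $L$ be the image of $M$.

The operators $[u,v]\colon x\mapsto u\ip vx+v\ip ux$ span $H(V)$. So it suffices to show that $[r_ac,r_b]\in L$ for all $a,b\in D$ and $c\in C$. We use induction on the distance from $a$ to $b$. First, $[r_ac,r_a]=\nu(c+\bar c)P_a$. Next, a Jordan algebra of operators is closed under $XYZ+ZYX$, so $L$ contains
$$\nu^3(P_aP_dP_b+P_bP_dP_a)=[r_a\ip{r_a}{r_d}\ip{r_d}{r_b},\,r_b].$$
By fullness, this settles distance one. For a larger distance, let $e$ be a neighbour of $b$ closer to $a$. Then $X=[r_ac,r_e]\in L$. Since $\ip{r_a}{r_b}=0$, we have $\nu(XP_b+P_bX)=[r_ac\ip{r_e}{r_b},r_b]$, and $\ip{r_e}{r_b}$ is invertible.
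\end{proof}

Apart from the simply laced root systems, we need four classical configurations. They belong to the Shephard--Todd groups $G_{33}$ and $G_{34}$~\cite{ST} and to Cohen's quaternionic groups $S_1$ and $U$~\cite{Cohen}. We check the required properties directly, since we must be able to reduce them modulo every odd prime.

We work in the rational quaternions, with $\ip xy=\sum\bar x_ly_l$ and scalars on the right. Put
$$\omega=\tfrac12(-1+\qi+\qj+\qk),\qquad\theta=\omega-\bar\omega,\qquad q=\qk-\qj.$$
Then
\begin{equation}\label{e:quat}
\theta^2=-3,\quad q^2=-2,\quad q\omega=\bar\omega q,\quad1-\omega=\bar\omega\theta,\quad1-\bar\omega=-\omega\theta,\quad1-q=-\qi\theta.
\end{equation}

Let $\Phi_{36}$ consist of $2e_1,\dots,2e_4$ and the set $Y$ of the $32$ vectors
$$(1,\pm1,\pm1,\pm1),\quad(1,\pm\qi,\pm\qj,\pm\qk),\quad(1,\pm\qj,\pm\qk,\pm\qi),\quad(1,\pm\qk,\pm\qi,\pm\qj).$$

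Let $W_n$ be the group of monomial $n\times n$ matrices whose nonzero entries lie in $\langle\omega\rangle$ and have product $1$. Take either $n=6$ and $v=(1,1,1,1,1,1)$, or $n=5$ and $v=(1,1,1,1,q)$. In both cases the orbit $W_nv$ is closed under right multiplication by $\omega$. The vectors of the {\it first kind} are $e_l-e_m\xi$ with $l<m$ and $\xi\in\langle\omega\rangle$. Those of the {\it second kind} are $w\theta^{-1}$, where $w$ runs over representatives of $W_nv$ modulo $\langle\omega\rangle$. This gives a set $\Phi_{126}$ of $45+81$ vectors for $n=6$, and a set $\Phi_{165}$ of $30+135$ vectors for $n=5$. Finally, $\Phi_{45}$ consists of the $18+27$ vectors of $\Phi_{126}$ orthogonal to $e_5-e_6$.

Put $R=\Z[\frac12,\omega]$ for $\Phi_{45}$ and $\Phi_{126}$, and $R=\Z[\frac12,\qi,\qj]$ for $\Phi_{36}$ and $\Phi_{165}$. The vectors have norm $\nu=4$ in $\Phi_{36}$ and $\nu=2$ in the other sets.

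\begin{lem}\label{l:systems}
Let $\Phi$ be one of these four sets.
\begin{enumerate}
\item[$(i)$] The inner product of two distinct vectors lies in $R$ and has norm $0$ or $\nu^2/4$. The reflections in the vectors of $\Phi$ permute these vectors up to scalars, and they form a class of $3$-transpositions in the group they generate.
\item[$(ii)$] The set $\Phi$ contains an orthogonal basis of its span.
\item[$(iii)$] There are distinct nonorthogonal $r,s\in\Phi$ such that the elements $\ip rt\ip ts$, $t\in\Phi$, span $R$ over $\Z[\frac12]$.
\end{enumerate}
\end{lem}
\begin{proof}
$(i)$ If $\ip rs$ has norm $\nu^2/4$, then $\sigma_s(r)=-\sigma_r(s)\cdot2\nu^{-1}\ip sr$. Hence $\sigma_r\sigma_s$ has order $3$, and closure under reflections needs to be checked for only one ordering of each pair.

The set $Y$ is a group under coordinatewise multiplication. It acts on the left by isometries that permute $\Phi_{36}$ up to scalars, and so do the reflections in the $2e_l$. It remains to consider $v=(1,1,1,1)$ and $w\in Y\setminus\{v\}$. If $w$ is real, then either $\ip vw=0$, or $\ip vw=\pm2$ and $\sigma_v(w)=\pm2e_l$. Otherwise $w=(1,x,y,z)$, and $\ip vw=2g$, where $g=\frac12(1+x+y+z)$ has norm one. Then $\sigma_v(w)g=(w-vg)g$ equals $(1,-y,-z,-x)$ if $xy=z$, and $(1,-z,-x,-y)$ if $xy=-z$.

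Consider $\Phi_{126}$ and $\Phi_{165}$. The group $W_n$ permutes the vectors up to factors $\pm\omega^i$, is transitive on the second kind, and contains the reflections of the first kind. Two distinct vectors of the first kind have inner product $0$ or $\pm\omega^i$. The inner product of a vector of the first kind with $v\theta^{-1}$ is $(1-\xi)\theta^{-1}$ or $(1-\xi q)\theta^{-1}$ with $\xi\in\langle\omega\rangle$. It has norm $0$ or $1$, and it lies in $R$ by \eqref{e:quat}.

Now take two vectors of the second kind, one of which is $v\theta^{-1}$. For $n=5$, the line of $v$ is fixed by $\Sym(4)$ and by $\operatorname{diag}(\omega,\omega,\omega,\omega,\bar\omega)$. Using these and right multiplication by $\omega$, we may assume that the other vector is $w\theta^{-1}$ with $w$ as follows, where $\zeta\in\{\omega,\bar\omega\}$.
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c}
w&\ip vw&\sigma_v(w)=w-\frac13v\ip vw\\ \hline
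(\omega,\omega,\bar\omega,\bar\omega,q)&0&w\\
(1,1,\omega,\bar\omega,q)&3&(e_3-e_4\bar\omega)(\omega-1)\\
(1,\zeta,\zeta,\zeta,q)&-3\bar\zeta&(1,\bar\zeta,\bar\zeta,\bar\zeta,q)(-\zeta)\\
(1,\omega,\bar\omega,q,1)&0&w\\
(1,1,1,q,1)&3&(e_4-e_5)(q-1)\\
(1,1,\zeta,\bar\zeta q,1)&(1-\bar\zeta)(1-q)&(1,1,q,\bar\zeta,\zeta)\cdot\frac13(1+q)(1-\zeta)
\end{array}$$
For $n=6$ we use $\Sym(6)$, and the cases are the first three rows with $q$ replaced by two entries $1,1$. In every row, \eqref{e:quat} shows that $\ip{v\theta^{-1}}{w\theta^{-1}}=-\theta^{-1}\ip vw\theta^{-1}$ is $0$ or an element of $R$ of norm one. These properties pass to $\Phi_{45}$.

The spaces are connected. In $\Phi_{36}$, no $2e_l$ is orthogonal to a vector of $Y$. In the other sets, the vectors of the first kind form a connected space, and no vector of the second kind is orthogonal to all of them.

$(ii)$ In $\Phi_{36}$ take the $2e_l$. In $\Phi_{165}$ take $e_1-e_2$, $e_3-e_4$, and the three vectors proportional to $(\xi,\xi,\bar\xi,\bar\xi,q)$ with $\xi\in\langle\omega\rangle$. For $\Phi_{45}$ replace $q$ by $1,1$, and for $\Phi_{126}$ also add $e_5-e_6$.

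$(iii)$ In $\Phi_{36}$, the pair $r=2e_1$, $s=(1,1,1,1)$ gives all the elements $2(1\pm\qi\pm\qj\pm\qk)$. In the other sets take $r=e_1-e_2$ and $s=e_1-e_3$. Then $t=r$ gives $2$, and $t=e_2-e_3\omega$ gives $-\bar\omega$. In $\Phi_{165}$, the vectors $t$ proportional to $(1,q,\zeta,\bar\zeta,1)$ also give $\frac13(1-q)(1-\bar\zeta)$, that is, $-\qi\omega$ and $\qi\bar\omega$. In each case these elements span $R$.
\end{proof}

With respect to the basis in $(ii)$, all vectors of $\Phi$ have coordinates in $R$. So for every $\F$ (with $p\neq3$ in the two complex cases), tensoring with $\F$ turns $\Phi_{45}$, $\Phi_{126}$, $\Phi_{36}$, $\Phi_{165}$ into realizations in $\E^5$, $\E^6$, $\HH^4$, $\HH^5$, respectively. The form is $\nu$ times the standard one.

\section{Proof of the main theorem}\label{sec:proof}

For $\eta\neq\frac12$, the argument of \cite[Lemma~5.1]{GMS} needs no assumption on $p$ or on $|G|$. We recall it for completeness.

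\begin{lem}\label{l:eta}
Let $(G,D)$ be connected and $\eta\neq\frac12$. Then $M_\eta(G,D)$ has a nonzero Jordan factor if and only if $|D|=1$, or $\eta=2$ and any two points are collinear. Such a factor is one-dimensional.
\end{lem}
\begin{proof}
On a line $\{a,b,c\}$ we have $a\cdot(b-c)=\eta(b-c)$, so $b$ and $c$ have equal images in a Jordan factor. By connectedness, all points have the same image $e\neq0$. Two commuting points would give $e=0$, and a line gives $e=\frac\eta2e$. Conversely, under the stated conditions the sum of coefficients is a homomorphism onto $\F$.
\end{proof}

From now on $(G,D)$ is connected, $M=M_{1/2}(G,D)$, $J=M/M^\perp$, and $I=I(M)$.

\begin{prop}\label{p:nec}
If $p\neq3$ and $J$ is Jordan, then $G$ has a type listed for $p$ in Table~{\em\ref{tab:main}}.
\end{prop}
\begin{proof}
Suppose first that $G$ is finite. By Lemma~\ref{l:D4}, Proposition~\ref{p:star} applies.

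Consider case $(a)$. In {\bf PR1}, Lemma~\ref{l:27} gives $h\leq2$, so the type is $\Sym(3)$ or $\Wr(3,3)$. In {\bf PR2(b)}, the preimage of a line of $\Sym(m)$ has $3^{h+1}$ points and generates a group with a normal $3$-subgroup of index $2$. Lemmas~\ref{l:local} and~\ref{l:27} give $h=1$, so the type is $\Wr(3,m)$.

Consider case $(b)$, and let $a$ be a point in a frame $F_1$ of a $D_4$-subspace. If $h\geq1$, take another point $y$ in the fibre of $a$. It commutes with the rest of $F_1$ and is collinear with $a$, so it lies outside the subspace. It is also collinear with all of $F_2$, contrary to Lemma~\ref{l:D4}$(ii)$. Hence $h=0$.

It remains to treat $\Om_m^\epsilon(3)$. For orthonormal $v_1,\dots,v_4$, the vectors $v_i$ and $v_1\pm v_2\pm v_3\pm v_4$ give a $D_4$-subspace. If a nonzero isotropic vector $w$ is orthogonal to all $v_i$, then $y=\langle v_1+w\rangle$ contradicts Lemma~\ref{l:D4}$(ii)$. So the orthogonal complement of the $v_i$ is anisotropic. Their span has Witt index $2$, so $m=5$ or $(m,\epsilon)=(6,-)$. These are the types $\Ort_6^-(2)$, $\SU_4(2)$, and $\Om_6^-(3)$.

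If $G$ is infinite, then so is $D$, and every finite subset lies in a finite connected subspace with more than $165$ points. By Lemma~\ref{l:local} and the finite case, this subspace has type $\Wr(k,n)$. Now apply Lemma~\ref{l:limit}.
\end{proof}

\begin{prop}\label{p:suff}
If $G$ has a type listed for $p$ in Table~{\em\ref{tab:main}}, then $J$ is the Jordan algebra given there. For the type $\Sym(\Omega)$, the algebra $M$ is Jordan.
\end{prop}
\begin{proof}
For $\Wr(2,\Omega)$ and $\Wr(3,\Omega)$, use Lemma~\ref{l:wreath}. The algebras $H_\Omega(C)$ that occur are simple, being directed unions of simple algebras.

For a simply laced Weyl group, the images of the positive roots in $V(X)$ form a realization. So do the norm one vectors, taken up to sign, for $\Om_n^\pm(3)$ when $p=3$, since then $\frac14=1$. Lemma~\ref{l:real} identifies $J$ in these cases. The systems $E_7$ and $E_8$ contain orthogonal bases of roots, which gives $H_7(\F)$ and $H_8(\F)$. The space $V(A_{n-1})$ has dimension $n-1$ if $p\nmid n$, and $n-2$ otherwise. In the first case $\dim J=\dim M$, so $M=J$. The algebra for any $\Sym(n)$ embeds in one of these, and for infinite $\Omega$ the algebra $M$ is their directed union. So $M$ is always Jordan, as was shown in~\cite{DR} for finite $\Omega$, and it is simple for infinite $\Omega$.

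Next we determine the types of the four groups of Lemma~\ref{l:systems}. By Lemma~\ref{l:real} and Proposition~\ref{p:nec} over $\mathbb Q$, they are listed for $p=0$. Comparing the numbers of points leaves the following candidates.
\begin{itemize}
\item For $\Phi_{126}$, the only one is $\Om_6^-(3)$.
\item For $\Phi_{45}$, they are $\SU_4(2)$, $\Sym(10)$, and $\Wr(3,6)$. The last two are excluded by $\dim J\leq25$.
\item For $\Phi_{165}$, they are $\SU_5(2)$ and $\Wr(3,11)$. The last is excluded by $\dim J\leq45$.
\item For $\Phi_{36}$, they are $4^{\bullet1}\SU_3(2)'$, $\Sym(9)$, and $\Ort_6^-(2)$. The last two are excluded because only three vectors are orthogonal to $2e_1$. The first is a single type by Lemma~\ref{l:unique}.
\end{itemize}
The groups $\SU_4(2)$, $\Om_6^-(3)$, and $\SU_5(2)$ act on $D$ as primitive groups of rank $3$ \cite[Theorem~3.3.5]{F}, and so they are transitive on ordered pairs of collinear points. For $\Phi_{36}$, the same transitivity holds for the group generated by the reflections and $Y$, since $Y$ fixes $2e_1$ and is transitive on its neighbours. Hence Lemma~\ref{l:systems}$(iii)$ holds for all collinear pairs. The four realizations are therefore full, and Lemma~\ref{l:real} completes the proof.
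\end{proof}

\begin{prop}\label{p:ideal}
If $p\neq3$ and $G$ has a type listed for $p$ in Table~{\em\ref{tab:main}} other than $\Sym(\Omega)$, then $I=M^\perp$.
\end{prop}
\begin{proof}
We know that $I\subseteq M^\perp$. For the wreath products, equality is Lemma~\ref{l:wreath}.

Let the type be $4^{\bullet1}\SU_3(2)'$. Three points of one fibre and a point of another form a claw, so any two of the nine fibres are frames of a $D_4$-subspace. By Lemma~\ref{l:D4}, the nine fibre sums are congruent modulo $I$. Thus $\dim M/I\leq28=\dim J$.

Let the type be $W(E_n)$, and identify points with pairs of opposite roots. A {\it path root} is the sum of the simple roots along a path in the Dynkin diagram. There are $\binom{n+1}2=\dim J$ path roots. Let $L$ be the sum of $I$ and the span of the corresponding points. It suffices to show that each simple reflection preserves $L$, for then $L=M$.

The reflection in a simple root $\gamma$ takes a path root $\delta$ to a path root, up to sign, unless $\gamma$ is off the path and adjacent to an interior vertex $\alpha$. In that case write $\delta=\delta_1+\alpha+\delta_2$, where $\delta_1,\delta_2$ are the two remaining pieces of the path. The claw $\delta_1,\delta_2,\gamma,\alpha$ generates a $D_4$-subspace, two of whose frames are
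$$\{\alpha,\ \delta,\ \alpha+\delta_1+\gamma,\ \alpha+\delta_2+\gamma\}\quad\text{and}\quad\{\alpha+\delta_1,\ \alpha+\delta_2,\ \alpha+\gamma,\ \delta+\gamma\}.$$
All of these except the image $\delta+\gamma$ are path roots. So the point $\delta+\gamma$ lies in $L$ by Lemma~\ref{l:D4}.

Finally, consider $\SU_4(2)$, $\Om_6^-(3)$, and $\SU_5(2)$, in this order. For $a\in D$, let $D_a$ be the subspace of points other than $a$ that commute with $a$, and let $s_a\in M$ be their sum. The natural modules show that $D_a$ has type $\Wr(2,4)$, $\SU_4(2)$, or $4^{\bullet1}\SU_3(2)'$, respectively. Each of its points has $k=8$, $32$, or $32$ neighbours in $D_a$. Summing over the lines through a point, we get
$$s_a\cdot d=cd\quad\text{for }d\in D_a,\qquad\text{where }c=1+k/4\in\{3,9\}.$$
By the cases already settled, the image of the span of $D_a$ in $M/I$ is simple. Hence it maps injectively into $J$.

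Let $B\subseteq D$ correspond to the orthogonal basis of Lemma~\ref{l:systems}$(ii)$, and let $f$ be the sum of its points. The image of $f$ in $J$ is the identity. For $a\in B$, the element $f-a$ lies in the span of $D_a$, so injectivity gives $s_a\equiv s_a\cdot(f-a)=c(f-a)\pmod I$. Put $w_d=cd+s_d$ for $d\in D$. We have shown that $w_a\equiv cf$ for all $a\in B$. Thus the $G$-invariant equivalence relation $w_a\equiv w_b\pmod I$ on $D$ is not equality. Since $G$ is primitive, all the $w_d$ are congruent modulo $I$.

Take $u=\sum u_dd\in M^\perp$. As $(d,f)=(d,d\cdot f)=1$ for every point $d$, we have $\sum u_d=(u,f)=0$. Therefore $\sum u_dw_d\in I$. For $e\in D$, the equality $(e,u)=0$ says that the coefficients of $u$ at the neighbours of $e$ sum to $-4u_e$. So those at $D_e$ sum to $3u_e$, and $\sum u_dw_d=(c+3)u$. Since $c+3\in\{6,12\}$ is invertible, $u\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{t:main}}]
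Part $(i)$ follows from the three propositions. Let $p=3$. If $J$ is Jordan, then $(\ast)$ holds by Lemma~\ref{l:D4}.

Suppose that $G$ is finite and satisfies $(\ast)$. By Proposition~\ref{p:star}, a group of the same type has a normal $3$-subgroup as required. Then so does $G$, because every normal $3$-subgroup of $G/Z(G)$ has a nilpotent preimage, and so is the image of a normal $3$-subgroup of $G$.

Suppose that $G$ has such a subgroup $N$. The map $d\mapsto dN$ extends to a homomorphism of $M$ onto the Matsuo algebra of $G/N$. Indeed, products between different fibres are clearly respected. If $a\neq b$ lie in one fibre, then $a\cdot b=a+b-a^b$ is mapped to $aN$, as needed. By Proposition~\ref{p:suff}, $J$ is the Jordan algebra given for $G/N$. This proves $(ii)$ for finite groups. Condition $(\ast)$ passes to subspaces, so the general case follows from Lemma~\ref{l:local}.
\end{proof}

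\begin{proof}[Proof of Corollary~{\em\ref{c:simple}}]
A simple factor of a Matsuo algebra is a factor of the algebra of one connected component. If it is finite-dimensional, then it is spanned by the image of a finite connected subspace. Apply Lemma~\ref{l:eta} and Theorem~\ref{t:main}, noting that $H(V)\simeq H_{\dim V}(\F)$ for an orthogonal space $V$ over an algebraically closed field. The last assertion follows by extending scalars.
\end{proof}

In characteristic $3$ we have found only the simple Jordan factor, which leaves the following question.

\begin{Problem}
Let $p=3$ and let $(G,D)$ satisfy $(\ast)$. Describe the algebra $M/I(M)$.
\end{Problem}

\section{Dual numbers, quaternions, and the conjecture}\label{sec:counter}

We return to the algebras of Section~\ref{sec:wreath}, with $C$ one of $\F$, $\E$, $\HH$, $\F[\varepsilon]$.

\begin{prop}\label{p:axes}
If $u\bar u=1$, then $a_{ij}(u)$ is a primitive axis of Jordan type $\frac12$ in $A=\Hh_n(C)$. If $n\geq4$, then $A$ is not a Jordan algebra.
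\end{prop}
\begin{proof}
Permutations of the indices are automorphisms of $A$. Since $C$ is associative, so is the map that, for a fixed $i$, sends each $x[il]$ to $(ux)[il]$ and fixes all $h_{lm}$ and all summands not involving $i$. We may therefore assume that the idempotent is $a=a_{12}(1)$. For $l\geq3$ we have
$$a\cdot h_{1l}=\tfrac12a+\tfrac14(h_{1l}-h_{2l}),\qquad a\cdot x[1l]=\tfrac14(x[1l]-x[2l]),$$
and similarly with $1$ and $2$ interchanged. So $A$ is spanned by $a$ and the following eigenvectors, where $l,m\geq3$:
\begin{align*}
\text{eigenvalue }0:&\quad h_{12}+1[12],\quad h_{1l}+h_{2l}-a,\quad x[1l]+x[2l],\quad h_{lm},\quad x[lm];\\
\text{eigenvalue }\tfrac12:&\quad(x-\bar x)[12],\quad h_{1l}-h_{2l},\quad x[1l]-x[2l].
\end{align*}
The automorphism $(1,2)$ fixes $a$ and the first row and negates the second row. In particular, for $y,z\in A_0(a)$ we have $y\cdot z\in\lambda a+A_0(a)$ for some $\lambda\in\F$. In the Jordan algebra $H_n(C)$, the idempotent $\pi(a)\neq0$ annihilates $\pi(y\cdot z)$. Hence $\lambda=0$, and $A_0(a)$ is a subalgebra. For $n\geq4$ we have $I(A)\neq0$ by Lemma~\ref{l:wreath}.
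\end{proof}

\begin{proof}[Proof of Theorem~{\em\ref{t:counter}}]
By \eqref{e:line}, the axes $a_{ij}(u)$ and $a_{jl}(v)$ generate the Matsuo algebra of a line, so each projects onto the other with coefficient $\frac14$. The algebra $\Hh_n(\HH)$ is spanned by the axes $a_{ij}(u)$ with $u\in\{\pm1,\qi,\qj,\qk\}$. Hence it is a connected primitive axial algebra of Jordan type $\frac12$, and it is not Jordan by Proposition~\ref{p:axes}. It maps onto $H_n(\HH)$. For $n\geq6$, Corollary~\ref{c:simple}, applied over the algebraic closure, shows that it is not a factor of a Matsuo algebra.

Now let $A=\Hh_4(\F[\varepsilon])$, of dimension $6\cdot3=18$. Put $u=-1+\varepsilon$, so that $u\bar u=1$. Let $A'$ be the subalgebra generated by the connected set of axes
$$a_{12}(1),\quad a_{23}(1),\quad a_{34}(1),\quad a_{12}(u).$$
By \eqref{e:line}, the sets $T_{ij}=\{v\mid v\bar v=1,\ a_{ij}(v)\in A'\}$ satisfy $T_{ij}T_{jl}\subseteq T_{il}$. So they all contain $1$, coincide, and are closed under multiplication. In particular, they contain $1$, $u$, and $u^2=1-2\varepsilon$. The three corresponding axes span $\F h_{ij}\oplus C[ij]$, so $A'=A$. By Proposition~\ref{p:axes}, it remains to show that $A$ is not a factor of a Matsuo algebra.

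Suppose that $\varphi\colon M_\eta(G,D)\to A$ is onto. By local finiteness, we may assume that $G$ is finite. Let $\rho\colon A\to H_4(\F)$ be $\pi$ followed by reduction modulo $\varepsilon$. We claim that an ideal $L$ of $A$ with $\rho(L)\neq0$ equals $A$. Indeed, $H_4(\F)$ is simple, so for each generating axis $a$ there is $x\in L$ with $\rho(x)=\rho(a)$. Then $2a\cdot(a\cdot x)-a\cdot x$ lies in $L\cap\F a$ and has image $\rho(a)\neq0$, whence $a\in L$. Applying the claim to the images of the connected components, we may assume that $D$ is connected. By Lemma~\ref{l:eta}, $\eta=\frac12$, and $J\simeq H_4(\F)$ has dimension $10$.

If $p\neq3$, then by Theorem~\ref{t:main} the type of $G$ is $\Sym(5)$ or $\Wr(2,4)$. Thus $\dim M\leq12<18$, a contradiction.

Let $p=3$. Then $G$ has a normal $3$-subgroup $N$ with $G/N$ of type $\Wr(2,4)$, $\Sym(5)$, or $\Sym(6)$.

Suppose that the type is $\Wr(2,4)$. Choose one point of $D$ over each point of a frame. The sum of these four points is an idempotent whose image in $J$ is the identity. An idempotent of $H_4(\F[\varepsilon])$ congruent to the identity modulo $\varepsilon$ is the identity, so $\pi\varphi$ takes the same value on every such sum. Varying one of the four points, we see that $\pi\varphi$ is constant on each of the twelve fibres. This contradicts $\dim H_4(\F[\varepsilon])=16$.

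Suppose that the type is $\Sym(5)$ or $\Sym(6)$. Then the commuting graph on $D$ is connected. The ideal $K=\ker\pi$ is two-dimensional, spanned by the differences of
$$f_1=h_{12}+h_{34},\qquad f_2=h_{13}+h_{24},\qquad f_3=h_{14}+h_{23}.$$
Since $p=3$, it contains $s=f_1+f_2+f_3$. Every axis $a=a_{12}(v)$ satisfies $a\cdot s=3a=0$ and $a\cdot(f_2-f_3)=\frac12(f_2-f_3)$. By symmetry, $A\cdot s=0$ and $A\cdot K=K$.

For $d\in D$, let $Q_d$ be the operator of multiplication by $2\varphi(d)$ on $K$. Since $\ker\rho\varphi=M^\perp$ does not contain $d$, we have $\F\varphi(d)\cap K=0$. So $Q_d^2=Q_d$ by \eqref{e:ad}. By \eqref{e:ad} again, conjugation by a point is a polynomial in multiplication by that point. Hence $G$ acts on $A$ and preserves $K$, and all the $Q_d$ are conjugate. As $A\cdot K\neq0$, they are nonzero idempotents with the common kernel $\F s$. It follows that $Q_cQ_d=Q_c$ for all $c,d\in D$. If $c$ and $d$ commute, then by \eqref{e:ad} so do their multiplication operators, whence $Q_c=Q_d$. So all the $Q_d$ are equal, and $A\cdot K$ is one-dimensional. This final contradiction proves the theorem.
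\end{proof}

The algebras in Theorem~\ref{t:counter} are not simple, so they do not settle the following form of the conjecture.

\begin{Problem}
Over an algebraically closed field, is every simple primitive axial algebra of Jordan type $\frac12$ a Jordan algebra or a factor of a Matsuo algebra?
\end{Problem}

\begin{thebibliography}{99}\small
\bibitem{Cohen} A.M.~Cohen, Finite quaternionic reflection groups, {\it J. Algebra} {\bf64} (1980), 293--324.
\bibitem{CH} H.~Cuypers, J.I.~Hall, The 3-transposition groups with trivial center, {\it J. Algebra} {\bf178} (1995), 149--193.
\bibitem{DR} T.~De Medts, F.~Rehren, Jordan algebras and 3-transposition groups, {\it J. Algebra} {\bf478} (2017), 318--340.
\bibitem{Desmet} J.~Desmet, Automorphism groups of Matsuo algebras, arXiv:2511.10084.
\bibitem{F} B.~Fischer, Finite groups generated by 3-transpositions. I, {\it Invent. Math.} {\bf13} (1971), 232--246.
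\bibitem{GMS} I.~Gorshkov, A.~Mamontov, A.~Staroletov, On Jordan algebras that are factors of Matsuo algebras, {\it Int. Electron. J. Algebra} {\bf37} (2025), 70--90. Statement numbers refer to arXiv:2305.10958.
\bibitem{questions} I.~Gorshkov, S.~Shpectorov, Axial algebras: questions and conjectures, arXiv:2606.30048.
\bibitem{GSS} I.~Gorshkov, S.~Shpectorov, A.~Staroletov, Solid subalgebras in algebras of Jordan type half, arXiv:2401.16218.
\bibitem{GS} I.~Gorshkov, A.~Staroletov, On primitive 3-generated axial algebras of Jordan type, {\it J. Algebra} {\bf563} (2020), 74--99.
\bibitem{hrs} J.I.~Hall, F.~Rehren, S.~Shpectorov, Primitive axial algebras of Jordan type, {\it J. Algebra} {\bf437} (2015), 79--115.
\bibitem{hss} J.I.~Hall, Y.~Segev, S.~Shpectorov, On primitive axial algebras of Jordan type, {\it Bull. Inst. Math. Acad. Sin. (N.S.)} {\bf13} (2018), 397--409.
\bibitem{HSh} J.I.~Hall, S.~Shpectorov, The spectra of finite 3-transposition groups, {\it Arab. J. Math.} {\bf10} (2021), 611--638; arXiv:1809.03696.
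\bibitem{HSo} J.I.~Hall, L.H.~Soicher, Presentations of some 3-transposition groups, {\it Comm. Algebra} {\bf23} (1995), 2517--2559.
\bibitem{Jac} N.~Jacobson, {\it Structure and Representations of Jordan Algebras}, Amer. Math. Soc., Providence, 1968.
\bibitem{kms} S.M.S.~Khasraw, J.~McInroy, S.~Shpectorov, On the structure of axial algebras, {\it Trans. Amer. Math. Soc.} {\bf373} (2020), 2135--2156.
\bibitem{Matsuo} A.~Matsuo, 3-transposition groups of symplectic type and vertex operator algebras, arXiv:math/0311400.
\bibitem{survey} J.~McInroy, S.~Shpectorov, Axial algebras of Jordan and Monster type, arXiv:2209.08043.
\bibitem{ST} G.C.~Shephard, J.A.~Todd, Finite unitary reflection groups, {\it Canad. J. Math.} {\bf6} (1954), 274--304.
\bibitem{Yabe} T.~Yabe, Jordan Matsuo algebras over fields of characteristic 3, arXiv:1708.02015.
\end{thebibliography}

\end{document}
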